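\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Rates of convergence and of sweeping for collisionless kinetic equations with arbitrary Maxwell walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study free transport in a vessel $\Omega\subset\mathbb{R}^d$ with Maxwell's boundary condition. The accommodation coefficient and the wall temperature are merely measurable, and neither is bounded away from zero. We show that the boundary resolvent continues across the imaginary axis to a sector, where a symmetric Dirichlet form controls it with constants depending only on $d$. Hence, in every $C^1$ vessel, bounded or not, the wall flux is $O(\cR(t)/t)$, where $\cR$ is an effective resistance, and this bound is sharp in time average. For a large class of bounded vessels we quantify both branches of the Foguel alternative by the truncated mean flight time $m(t)$. If $m(\infty)<\infty$, the distance to equilibrium is of exact order $m(\infty)-m(t)$. Otherwise the gas is swept at the rate $1/m(t)$. No regular variation is assumed.
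\end{abstract}

\section{Introduction}

A gas without collisions relaxes only through the wall of its vessel. Its behaviour follows a \emph{Foguel alternative}: either an invariant density exists and attracts the solutions, or none exists and the mass is \emph{swept} towards degenerate velocities. This was proved for the slab in \cite{MKR}, and for a large class of partly diffuse walls in \cite{LMR}. Mokhtar-Kharroubi and Seifert \cite{MKS} quantified the first branch in the slab, by estimating the boundary resolvent on the imaginary axis and applying a version of Ingham's theorem. They asked for a multidimensional theory with partly diffuse walls, and for a rate in the second branch.

Much is now known about the first branch. After the work on symmetric vessels in \cite{AG,KLT,Kuo}, the rate $t^{-d}$ was reached, up to small losses, in general smooth bounded domains \cite{BF,B1,B2}. A tauberian theory for diffuse walls is developed in \cite{LMK}. These multidimensional results keep the accommodation coefficient bounded below. We know of no general rate when part of the wall is a perfect mirror, and of no rate of sweeping. This paper treats both problems for Maxwell's wall law.

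Let $\Omega\subset\mathbb{R}^d$, $d\geq1$, be open with $C^1$ boundary and inward normal $n$. We consider
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=0,\qquad f(0)=f_0,
\end{equation}
with the condition, for $x\in\partial\Omega$ and $v\cdot n>0$,
\begin{equation}\label{bc}
f(t,x,v)=(1-\beta(x))f(t,x,v-2(v\cdot n)n)+\beta(x)M_x(v)\int_{v'\cdot n<0}f(t,x,v')|v'\cdot n|\,dv'.
\end{equation}
Here $\beta:\partial\Omega\to[0,1]$ is measurable and not a.e.\ zero, and
\[
M_x(v)=\int\frac{e^{-|v|^2/2\theta}}{(2\pi)^{(d-1)/2}\theta^{(d+1)/2}}\,\mu_x(d\theta)
\]
for a measurable family of probability measures $\mu_x$ on $(0,\infty)$. Maxwell's law with temperature $\theta(x)$ is the case $\mu_x=\delta_{\theta(x)}$.

As in \cite{KLT,BF}, the solution is the law of a particle which, on hitting the wall at $x$, is reflected diffusely with probability $\beta(x)$ and specularly otherwise. A \emph{flight} is the motion between two diffuse reflections. It starts at a point $x$, with a direction given by the cosine law, and with speed $\sqrt\theta\,\rho$. Here $\theta$ has law $\mu_x$, and $\rho$ is independent of all else, with density $c_dr^de^{-r^2/2}$. The flight follows the billiard orbit for a length $\ell$ and ends at a point $y$. Its duration is
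\[
\tau=\sigma/\rho,\qquad \sigma=\ell/\sqrt\theta .
\]
If it never ends we put $\ell=\sigma=\infty$, and $\phi(y)=0$ for every function $\phi$.

Let $\nu=c_\beta\,\beta\,dS$, where $c_\beta$ makes $\nu$ a probability if $\Omega$ is bounded, and $c_\beta=1$ otherwise. Let $\PP_x$ be the law of a flight from $x$, let $\PP=\int\PP_x\,\nu(dx)$, and let $\E$ denote integration against $\PP$. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\nu$. For $s,t>0$ define the Dirichlet form and the effective resistance
\[
\cE_s(\phi)=\E\big[|\phi(x)-\phi(y)|^2+\min(1,s\sigma)|\phi(x)|^2\big],\qquad
\cR_\chi(t)=\sup_{0\neq\phi\in L^2(\nu)}\frac{|\langle\chi,\phi\rangle|^2}{\cE_{1/t}(\phi)} .
\]
We call $\chi\in L^2(\nu)$ \emph{admissible} if $\cR_{|\chi|}(1)<\infty$. Such functions are dense, because $\cR_{|\chi|}(1)\le\int|\chi|^2/\E_x\min(1,\sigma)\,d\nu$. If gas is emitted diffusely at time $0$ with density $\psi$ relative to $\nu$, we write $u_{\psi,\chi}(t)$ for the rate of diffuse reflections at time $t>0$, weighted by $\bar\chi$.

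For bounded $\Omega$, let $h(x,v)$ be the occupation density of a flight under $\PP$. It is the classical steady solution of \eqref{eq}--\eqref{bc}, see \cite{Sone}, and it need not be integrable. It vanishes, up to a null set, exactly on the billiard orbits which never meet $\{\beta>0\}$. Put
\[
m(t)=\E\min(\tau,t),\qquad m_\infty=\E\tau=\int h,\qquad \overline m(t)=m_\infty-m(t).
\]
Let $j(t,\cdot)$ be the rate of diffuse reflections of the solution, as a density relative to $\nu$. It is the flux integral in \eqref{bc} divided by $c_\beta$. One statement below uses the control condition
\begin{itemize}
\item[(G)] there are $L,c>0$ such that, along almost every billiard path of length $L$, the values of $\beta$ at the impacts add up to at least $c$.
\end{itemize}
It holds in a bounded vessel if $\inf\beta>0$ or if $d=1$.

\medskip
\noindent\textbf{MAIN THEOREM.}
\textit{{\rm(i)} There is $C$, depending only on $d$, such that for every vessel and wall as above and all admissible $\psi,\chi$, the function $u_{\psi,\chi}$ is analytic on $(0,\infty)$ and}
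\begin{equation}\label{point}
|u^{(k)}_{\psi,\chi}(t)|\le C^{k+1}k!\,t^{-k-1}\sqrt{\cR_\psi(t)\cR_\chi(t)}\qquad(t>0,\ k\ge0).
\end{equation}
\textit{If $\chi\ge0$, then}
\begin{equation}\label{mean}
C^{-1}\cR_\chi(t)\le\|\chi\|_2^2+\int_0^tu_{\chi,\chi}(r)\,dr\le C\,\cR_\chi(t)\qquad(t>0).
\end{equation}

\textit{Now let $\Omega$ be bounded and connected. Assume that $\inf\beta>0$, or that $\Omega$ is strictly convex (an interval if $d=1$). Constants may now depend on the vessel and the wall.}

\textit{{\rm(ii)} If $m_\infty<\infty$, then for all $t\geq0$}
\begin{equation}\label{conv}
\overline m(t)\le\sup_{|f_0|\le h}\Big\|f(t)-\frac{\int f_0}{m_\infty}\,h\Big\|_{L^1}\le C\,\overline m(t).
\end{equation}

\textit{{\rm(iii)} If $m_\infty=\infty$, then $u=u_{1,1}$ satisfies}
\begin{equation}\label{u}
0\le u(t)\le\frac{C}{m(t)},\qquad 1+\int_0^tu(r)\,dr\asymp\frac t{m(t)} .
\end{equation}
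\textit{Let $f_0\geq0$ have mass one, vanish where $h=0$, and be dominated by an integrable radial function of $v$. Then, as $t\to\infty$,}
\begin{equation}\label{flux}
\|j(t)-u(t)\|_1=o(1/m(t)).
\end{equation}
\textit{If {\rm(G)} holds, then also, for every $\varepsilon>0$,}
\begin{equation}\label{local}
\|f(t)-u(t)h\|_{L^1(\Omega\times\{|v|>\varepsilon\})}=o(1/m(t)).
\end{equation}

Part (i) has no geometric or dynamical hypothesis. It replaces a nonreversible transport problem by a symmetric variational one. For example, changing the temperatures by bounded factors changes $\cR_\chi$ only by a bounded factor, whatever the vessel. In (ii), the diffuse part of a strictly convex wall may be any set of positive measure. The rate is then governed by the billiard, and is $1/t$ in a disc with a short diffuse arc. For a nondegenerate wall (ii) gives the familiar $t^{-d}$, and we claim nothing new in that case. Theorem \ref{exact} identifies $u$ and gives exact constants.

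For independent flights, the second estimate in \eqref{u} is Erickson's inequality \cite{E2}. Pointwise results in renewal theory with infinite mean usually require regular variation \cite{E1,MT,G}, or a semistable substitute \cite{KT}. For tail indices at most $1/2$ they can fail even under regular variation \cite{CD}. The pointwise statements in (iii) need no condition on the tail.

The idea of the proof is to leave the imaginary axis. The Laplace transform of a flight time extends to a sector wider than a half-plane, as one sees by rotating the speed into the complex plane. This is the dilation idea of Aguilar and Combes \cite{AC}. We combine it with the known reversibility of the cosine law \cite{CPSV}. The new point is Lemma \ref{key}, an inequality for a single flight which makes the boundary form coercive throughout the sector. A contour integral then replaces the tauberian theorem. Part (ii) uses classical splitting and coupling arguments \cite{N,A}.

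Section \ref{Sflights} collects facts on flights. Sections \ref{Sscaling} to \ref{Sflux} prove (i). Section \ref{Smix} treats bounded vessels, Section \ref{Ssweep} proves (iii), and Section \ref{Sconv} proves (ii). Examples and open problems are in Section \ref{Sex}. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{On flights and their reversibility}\label{Sflights}

We use the standard fact that the billiard map is defined almost everywhere, preserves the measure $(\omega\cdot n)\,dS\,d\omega$, and is inverted by reversing the direction $\omega$.

\begin{lemma}\label{rev}
{\rm(a)} On $\{\ell<\infty\}$, the distribution of $(x,y,\ell)$ under $\PP$ is symmetric in $x$ and $y$.

{\rm(b)} If $\Omega$ is bounded, then $\ell<\infty$ almost surely, $y$ has law $\nu$, and no mass is lost.

{\rm(c)} Let $\Omega$ be bounded and $\overline F(t)=\PP(\tau>t)$. For $k\ge1$ we have $\overline F(t/k)\le k^{d+1}\overline F(t)$. If $m_\infty<\infty$, then $\overline m(t/k)\le k^d\,\overline m(t)$ and $(1+t)\overline F(t)\le C\,\overline m(t)$.
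\end{lemma}

\begin{proof}
(a) Flights with successive impacts $x_0,\dots,x_k$ are distributed according to the billiard measure times a constant multiple of
\[
\beta(x_0)\beta(x_k)\prod_{0<i<k}(1-\beta(x_i)).
\]
Both factors are invariant under reversal of the path.

(b) By Poincar\'e recurrence, almost every orbit starting in $\{\beta>1/k\}$ returns there infinitely often. So flights end, and $y$ has law $\nu$ by (a). Recurrence also shows that almost every billiard orbit has infinite length. Finally, successive flights started from $\nu$ form a stationary sequence with positive durations, whose sum is therefore infinite.

(c) The density of $\rho$ gives $\mathrm{Prob}(\rho<kr)\le k^{d+1}\mathrm{Prob}(\rho<r)$, which proves the first inequality. The others follow from $\overline m(t)=\int_t^\infty\overline F\geq t\overline F(2t)$ and $\overline m(1)>0$.
\end{proof}

Let $p_{x,a}$ be the sub-probability law of the position and velocity at age $a$ of a flight from $x$. Let $f^{(0)}(t)$ be the part of the solution which has had no diffuse reflection. Then
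\begin{equation}\label{rep}
f(t)=f^{(0)}(t)+\int_0^t\!\!\int j(t-a,x)\,p_{x,a}\,\nu(dx)\,da,\qquad h=\int_0^\infty\!\!\int p_{x,a}\,\nu(dx)\,da .
\end{equation}

\section{Complex scaling of the speed}\label{Sscaling}

For $\re z\geq0$ let $g(z)$ be the expectation of $e^{-z/\rho}$, and put $\gamma=1-g$. Let $a_d\in(0,\infty)$ be the expectation of $1/\rho$.

\begin{lemma}\label{g}
The function $g$ extends holomorphically to a neighbourhood of the sector $\{z\neq0:|\arg z|\le2\pi/3\}$. Uniformly in this sector, $g(z)\to0$ as $z\to\infty$, and $\gamma(z)/z\to a_d$ as $z\to0$. In particular $|\gamma(z)|\le C\min(1,|z|)$. Moreover $|g(z)|<1$ if $\re z\ge0$ and $z\ne0$.
\end{lemma}

\begin{proof}
Let $\vartheta=\pm\pi/5$. For $z\geq0$, Cauchy's theorem gives
\[
g(z)=c_d\,e^{i(d+1)\vartheta}\int_0^\infty\exp\Big(-\frac{ze^{-i\vartheta}}r-\frac{e^{2i\vartheta}r^2}2\Big)r^d\,dr .
\]
The right side is holomorphic for $|\arg z-\vartheta|<\pi/2$. The two limits follow by dominated convergence, using $|1-e^{-w}|\le|w|$ for $\re w\geq0$. The last assertion holds because $1/\rho$ has a density.
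\end{proof}

\begin{lemma}\label{key}
There are $\varphi\in(0,\pi/4]$, $\delta\in(0,\pi/6]$ and $c>0$, depending only on $d$, such that for $0\le\arg z\le\pi/2+\delta$ and all $p,q\in\mathbb{C}$,
\begin{equation}\label{keyineq}
\re\Big\{e^{-i\varphi}\Big(\tfrac12|p-q|^2+\gamma(z)p\bar q\Big)\Big\}\ge c\,\big(|p-q|^2+\min(1,|z|)|p|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\min(1,|z|)$ and $\zeta=\cos\varphi-e^{-i\varphi}\gamma(z)$. Then
\begin{equation}\label{Lambda}
\Lambda_\varphi(z):=\cos^2\varphi-|\zeta|^2=\cos^2\varphi\,(1-|g|^2)+\sin2\varphi\,\im\gamma-\sin^2\varphi\,|\gamma|^2 .
\end{equation}
We first show that $\Lambda_\varphi\geq cw$ in the quadrant $0\le\arg z\le\pi/2$, for a suitable $\varphi$.

Let $|z|\le r_0$ with $r_0$ small, so that $\gamma=a_dz+o(|z|)$. If $\arg z\le\pi/4$, then $1-|g|^2\ge a_d|z|$ and $\im\gamma\geq-o(|z|)$. Hence $\Lambda_\varphi\ge a_d|z|/4$. If $\arg z\ge\pi/4$, the first term of \eqref{Lambda} is nonnegative and $\im\gamma\ge a_d|z|/2$. Hence $\Lambda_\varphi\ge\frac12a_d|z|\sin\varphi$. In both cases $r_0$ can be chosen independently of $\varphi\in(0,\pi/4]$.

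On the rest of the quadrant, $\Lambda_0=1-|g|^2$ is bounded below by a positive constant, by Lemma \ref{g}. We now fix $\varphi>0$ so small that the same is true of $\Lambda_\varphi$.

By Lemma \ref{g} again, $\Lambda_\varphi/w$ extends to a continuous function of $(|z|,\arg z)$ on the compact set $[0,\infty]\times[0,2\pi/3]$. So $\Lambda_\varphi\geq cw$ persists for $\arg z\le\pi/2+\delta$ with some $\delta>0$. It follows that $|\zeta|\le\cos\varphi-cw/2$. The left side of \eqref{keyineq} therefore equals
\[
\tfrac12\cos\varphi\,(|p|^2+|q|^2)-\re(\zeta p\bar q)\ge\tfrac14cw(|p|^2+|q|^2).
\]
It is also at least $\frac12\cos\varphi\,|p-q|^2-Cw(|p|^2+|q|^2)$. A convex combination of these two bounds gives \eqref{keyineq}.
\end{proof}

\section{The boundary resolvent beyond the imaginary axis}\label{Sres}

Let $\Sigma=\{\lambda\ne0:|\arg\lambda|<\pi/2+\delta\}$. For $\lambda\in\Sigma\cup\{0\}$ define $P_\lambda$ by
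\[
\langle P_\lambda\psi,\chi\rangle=\E\big[g(\lambda\sigma)\psi(x)\overline{\chi(y)};\,\ell<\infty\big].
\]
By Lemma \ref{rev}, $P=P_0$ is a symmetric sub-Markov operator, and $|P_\lambda\psi|\le(\sup_\Sigma|g|)\,P|\psi|$. Thus $P_\lambda$ is bounded on every $L^p(\nu)$ and holomorphic in $\Sigma$. For $\re\lambda>0$, the number $\langle P_\lambda^n\psi,\chi\rangle$ is the Laplace transform of the contribution of the $n$th diffuse reflection to $u_{\psi,\chi}$.

\begin{theorem}\label{form}
Let $\lambda\in\Sigma$ with $\pm\im\lambda\ge0$, and let $B_\lambda(\psi,\chi)=\langle(1-P_\lambda)\psi,\chi\rangle$. With constants depending only on $d$,
\[
\re\big(e^{\mp i\varphi}B_\lambda(\psi,\psi)\big)\ge c\,\cE_{|\lambda|}(\psi),\qquad
|B_\lambda(\psi,\chi)|^2\le C\,\cE_{|\lambda|}(\psi)\,\cE_{|\lambda|}(\chi).
\]
\end{theorem}

\begin{proof}
The symmetry of $(x,y)$ gives
\begin{align*}
B_\lambda(\psi,\chi)={}&\E\Big[\tfrac12(\psi(x)-\psi(y))\overline{(\chi(x)-\chi(y))}+\gamma(\lambda\sigma)\psi(x)\overline{\chi(y)};\,\ell<\infty\Big]\\
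&+\E\big[\psi(x)\overline{\chi(x)};\,\ell=\infty\big].
\end{align*}
For the first inequality apply Lemma \ref{key}, or its complex conjugate, with $z=\lambda\sigma$, $p=\psi(x)$ and $q=\psi(y)$. For the second use Cauchy--Schwarz, the bound on $\gamma$, and $|\chi(y)|^2\le2|\chi(x)|^2+2|\chi(x)-\chi(y)|^2$.
\end{proof}

Since $\cE_s$ is nondecreasing in $s$ and $\cE_s/s$ is nonincreasing,
\begin{equation}\label{mono}
\cR_\chi(t)\le\cR_\chi(kt)\le k\,\cR_\chi(t)\qquad(k\geq1).
\end{equation}
Also $\cR_\chi\le\cR_{|\chi|}$, because $\cE_s(|\phi|)\le\cE_s(\phi)$.

\begin{corollary}\label{Phi}
For admissible $\psi,\chi$, the series $\Phi_{\psi,\chi}(\lambda)=\sum_{n\geq0}\langle P_\lambda^n\psi,\chi\rangle$ converges for $\re\lambda>0$ and extends holomorphically to $\Sigma$. There
\begin{equation}\label{Phibound}
|\Phi_{\psi,\chi}(\lambda)|\le C\sqrt{\cR_\psi(1/|\lambda|)\,\cR_\chi(1/|\lambda|)} .
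\end{equation}
If $\chi\ge0$ and $s>0$, then $\Phi_{\chi,\chi}(s)\ge c\,\cR_\chi(1/s)$.
\end{corollary}

\begin{proof}
Let $\eta>0$. By Theorem \ref{form} and the Lax--Milgram lemma, $\eta+1-P_\lambda$ is invertible on $L^2(\nu)$ for $\lambda\in\Sigma$. The function $\phi=(\eta+1-P_\lambda)^{-1}\psi$ satisfies
\begin{equation}\label{LM}
c\big(\eta\|\phi\|_2^2+\cE_{|\lambda|}(\phi)\big)\le|\langle\psi,\phi\rangle|\le\sqrt{\cR_\psi(1/|\lambda|)\,\cE_{|\lambda|}(\phi)} .
\end{equation}
Hence the holomorphic function $\lambda\mapsto\langle\phi,\chi\rangle$ obeys the bound \eqref{Phibound}, uniformly in $\eta$. For $\re\lambda>0$ it equals $\sum(1+\eta)^{-n-1}\langle P_\lambda^n\psi,\chi\rangle$. Monotone convergence, applied to $|\psi|$, $|\chi|$ and $\re\lambda$, shows that the series defining $\Phi_{\psi,\chi}$ converges absolutely. Letting $\eta\to0$, Vitali's theorem gives the extension and \eqref{Phibound}.

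Now take $\psi=\chi\ge0$ and $\lambda=s>0$. Then $0\le\langle\chi,\phi\rangle\le\Phi_{\chi,\chi}(s)$. For $\xi\in L^2(\nu)$, Theorem \ref{form} and \eqref{LM} yield
\[
|\langle\chi,\xi\rangle|^2=|\eta\langle\phi,\xi\rangle+B_s(\phi,\xi)|^2\le C\,\Phi_{\chi,\chi}(s)\big(\eta\|\xi\|_2^2+\cE_s(\xi)\big).
\]
Let $\eta\to0$ and take the supremum over $\xi$.
\end{proof}

\section{Estimates of wall fluxes in arbitrary vessels}\label{Sflux}

\begin{proof}[Proof of part (i)]
The function $\Phi=\Phi_{\psi,\chi}$ is the Laplace transform of the measure $\langle\psi,\chi\rangle\delta_0+u_{\psi,\chi}(t)\,dt$. Let $N$ be the distribution function of this measure. Its Laplace transform is $\Phi(\lambda)/\lambda$, which is $O(1/|\lambda|)$ at infinity in $\Sigma$ by \eqref{Phibound} and \eqref{mono}.

A function with such a transform is analytic and is recovered by a contour integral \cite[Theorem 2.6.1]{ABHN}. Deforming the contour and differentiating, we obtain
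\begin{equation}\label{contour}
u_{\psi,\chi}(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}\,\Phi(\lambda)\,d\lambda ,
\end{equation}
where $\Gamma_t$ is the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<\pi/2+\delta/2\}$, oriented upwards. On $\Gamma_t$ we have $|\Phi|\le C\sqrt{\cR_\psi(t)\cR_\chi(t)}$. Moreover
\[
\int_{\Gamma_t}|\lambda|^k|e^{\lambda t}|\,|d\lambda|\le C^{k+1}k!\,t^{-k-1}.
\]
This proves \eqref{point}.

Let $\psi=\chi\ge0$. Then $N(t)\le e\,\Phi(1/t)\le C\cR_\chi(t)$. By \eqref{mono} it follows that $N(r)\le C(r/t)\cR_\chi(t)$ for $r\ge t$. So, for $k\geq1$,
\[
\frac ck\,\cR_\chi(t)\le\Phi(k/t)\le N(t)+\frac kt\int_t^\infty e^{-kr/t}N(r)\,dr\le N(t)+Ce^{-k}\cR_\chi(t).
\]
A large $k$, depending only on $d$, gives \eqref{mean}.
\end{proof}

\section{On mixing along the wall}\label{Smix}

In Sections \ref{Smix} to \ref{Sconv} the vessel is as in parts (ii) and (iii). Let $\Pi\psi=\int\psi\,d\nu$ and $\psi^\perp=\psi-\Pi\psi$. Beyond boundedness, we use the geometry only through the next lemma.

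\begin{lemma}\label{mix}
{\rm(M1)} There are sets $A,B$ of positive $\nu$-measure and $c_0>0$ such that
\[
\PP_x(y\in dz,\ \tau\in dt)\ge c_0\,1_B(z)\,1_{[1,2]}(t)\,\nu(dz)\,dt\qquad(x\in A).
\]
{\rm(M2)} There are $n_0\geq1$ and $\varepsilon_0\in(0,1)$ such that $Q:=n_0^{-1}\sum_{n=1}^{n_0}P^n\ge\varepsilon_0\Pi$ as kernels.
\end{lemma}

\begin{proof}
If $d=1$, then $\nu$ has one or two atoms and both claims are immediate. Let $d\ge2$. The cosine law sends $x$ directly to a visible point $z$ with the symmetric density
\[
K(x,z)=c\,\frac{|(z-x)\cdot n(x)|\,|(z-x)\cdot n(z)|}{|x-z|^{d+1}},
\]
and $\PP_x(y\in dz)\geq K(x,z)\beta(z)\,dS(z)$.

Under either hypothesis, two points of the support of $\nu$ are joined by a chord of $\Omega$ which is transversal at both ends. Hence $K\geq c$ on a product $A_0\times B$ of disjoint neighbourhoods of these points. Choose $k$, and $A\subset A_0$ of positive measure, such that $\mu_x([1/k,k])\geq1/2$ on $A$. When $\sigma$ stays in a compact subset of $(0,\infty)$, the density of $\sigma/\rho$ is bounded below on $[1,2]$. This proves (M1).

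Suppose that $\inf\beta>0$. By \cite[Section 2.3]{CPSV}, in a bounded connected $C^1$ domain $K^n(x,\cdot)$ converges in total variation to the normalized surface measure, uniformly in $x$. Let $k_n$ be its density relative to that measure. For large $n$ we have $\int\min(k_n(x,\cdot),1)\geq3/4$ for all $x$. By symmetry $k_{2n}\geq1/2$. Since $P^{2n}\ge(\inf\beta)^{2n}K^{2n}$, (M2) follows.

Suppose that $\Omega$ is strictly convex. Then $K$ is continuous and positive off the diagonal. Choose compact sets $B_1,B_2\subset\partial\Omega$ of positive $\nu$-measure at distance $2r>0$. Every point is at distance at least $r$ from one of them. So any two points can be joined through one or both sets by steps of length at least $r$. Thus $P^2+P^3\ge c\,\Pi$.
\end{proof}

\begin{lemma}\label{U}
We have $\cR_\chi(t)\asymp\|\chi^\perp\|_2^2+|\Pi\chi|^2\,t/m(t)$, and \eqref{u} holds. There are positive operators $U(t)$ with $\langle U(t)\psi,\chi\rangle=u_{\psi,\chi}(t)$, and
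\begin{gather}
\|U(t)-u(t)\Pi\|_{L^2\to L^2}\le\frac C{\sqrt{t\,m(t)}},\qquad |u'(t)|\le\frac C{t\,m(t)},\label{U2}\\
\|U(t)\|_{L^1\to L^1}\le\frac C{m(t)},\qquad \int_0^t\|U(r)\psi\|_1\,dr\le\frac{Ct}{m(t)}\|\psi\|_1 .\label{U1}
\end{gather}
\end{lemma}

\begin{proof}
Put $b(s)=\E\min(1,s\sigma)$. Averaging over $\rho$ shows that $b(s)\asymp s\,m(1/s)$.

The operator $Q-\varepsilon_0\Pi$ is symmetric, preserves positivity, and maps $1$ to $1-\varepsilon_0$. So its norm on $L^2$ is $1-\varepsilon_0$. Since $1-r^n\le n(1-r)$ on $[-1,1]$,
\[
\tfrac12\E|\phi(x)-\phi(y)|^2=\langle(1-P)\phi,\phi\rangle\ge n_0^{-1}\langle(1-Q)\phi,\phi\rangle\ge\varepsilon_0n_0^{-1}\|\phi^\perp\|_2^2 .
\]
Together with $\min(1,s\sigma)\le1$, this gives
\[
\cE_s(\phi)\asymp\|\phi^\perp\|_2^2+b(s)|\Pi\phi|^2 .
\]
The formula for $\cR_\chi$ follows, and part (i) yields \eqref{u} and \eqref{U2}. By Theorem \ref{form}, $1-P_\lambda$ is invertible on $L^2$, with inverse of norm at most $C/b(|\lambda|)$. We define $U(t)$ by \eqref{contour} with $(1-P_\lambda)^{-1}$ in place of $\Phi$.

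By Lemma \ref{g}, $\sup_\Sigma|g|\to1$ as $\delta\to0$. Decrease $\delta$ so that $D:=\sup_\Sigma|g|^{n_0}$ satisfies $D(1-\varepsilon_0)<1$. Let $\chi\in L^\infty$ and $\psi=(1-P_\lambda^*)^{-1}\chi$. Average the identities $\psi=P_\lambda^{*n}\psi+\sum_{i<n}P_\lambda^{*i}\chi$ over $1\le n\le n_0$. This gives
\[
|\psi|\le D(Q-\varepsilon_0\Pi)|\psi|+C\big(\|\psi\|_1+\|\chi\|_\infty\big).
\]
Iterating, we find $\|\psi\|_\infty\le C(\|\psi\|_2+\|\chi\|_\infty)\le C\|\chi\|_\infty/b(|\lambda|)$. By duality,
\[
\|(1-P_\lambda)^{-1}\|_{L^1\to L^1}\le C/b(|\lambda|).
\]
The contour integral now gives the first bound in \eqref{U1}. The second follows from $\int_0^tU(r)|\psi|\,dr\le e\,(1-P_{1/t})^{-1}|\psi|$.
\end{proof}

\section{Rates of sweeping}\label{Ssweep}

\begin{proof}[Proof of part (iii)]
We have already proved \eqref{u}. Let $j_0(t,\cdot)$ be the density of the time and place of the first diffuse reflection. Then
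\[
j(t)=j_0(t)+\int_0^tU(t-s)j_0(s)\,ds .
\]
Since $f_0$ vanishes where $h=0$ and flights are finite, $\int_0^\infty\Pi j_0(s)\,ds=1$.

Let $f_0\le H(|v|)$ with $H(|v|)$ integrable, and let $j_*\geq j_0$ correspond to the datum $H(|v|)$. For that datum, $f^{(0)}(t,x,v)$ equals $H(|v|)$ times the product of $1-\beta$ over the impacts of the backward orbit during time $t$. So $j_*(t,y)$ is nonincreasing in $t$. It is also integrable, whence $\|j_*(t)\|_1=o(1/t)$. Using $m(t)\le t$, positivity and \eqref{U1}, we get
\[
\|j_0(t)\|_1+\Big\|\int_{t/2}^tU(t-s)j_0(s)\,ds\Big\|_1\le\frac{Ct}{m(t)}\|j_*(t/2)\|_1=o(1/m(t)).
\]
Also $u(t)\int_{t/2}^\infty\Pi j_0=o(1/m(t))$. It remains to consider
\begin{equation}\label{early}
m(t)\int_0^{t/2}\|U(t-s)j_0(s)-u(t)\Pi j_0(s)\|_1\,ds .
\end{equation}
Since $m(t)/t\to0$, \eqref{U2} shows that $m(t)\|U(t-s)\psi-u(t)\Pi\psi\|_1\to0$ for fixed $s$ and $\psi\in L^2$. By \eqref{U1} and $m(t)\le2m(t/2)$, this quantity is at most $C\|\psi\|_1$ for $s\le t/2$. So the convergence extends to $\psi\in L^1$, and \eqref{early} tends to zero by dominated convergence. This proves \eqref{flux}.

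Under (G), a billiard path of length $r$ is travelled without diffuse reflection with probability at most $Ce^{-cr}$. Hence $p_{x,a}(|v|>\varepsilon)\le Ce^{-c\varepsilon a}$, and the mass of $f^{(0)}(t)$ in $\{|v|>\varepsilon\}$ is at most $Ce^{-c\varepsilon t}$. By \eqref{rep}, the left side of \eqref{local} is at most
\[
C_\varepsilon e^{-c\varepsilon t}+C\int_0^te^{-c\varepsilon a}\|j(t-a)-u(t)\|_1\,da\qquad(t\geq1).
\]
The range $a\le t/2$ contributes $o(1/m(t))$, by \eqref{flux}, \eqref{U2} and dominated convergence. The range $a>t/2$ is exponentially small, because $\int_0^t\|j\|_1\le Ct$ by \eqref{U1}.
\end{proof}

The pointwise bound in \eqref{u} can be improved to $o(1/m)$ only in a degenerate case. Indeed, if $mu\to0$, then $1+\int_0^tu$ is slowly varying, so $t/m(t)$ is comparable to a slowly varying function.

To identify $u$, we assume that long flights do not pile up at special arrival points:
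\begin{itemize}
\item[(T)] $\operatorname{ess\,sup}_y\PP(\sigma>r\mid y)\to0$ as $r\to\infty$.
\end{itemize}
This is automatic if $d=1$. It also holds, for arbitrary $\mu_x$, if $\beta\equiv1$ and $\partial\Omega$ is $C^2$. In that case $K(x,y)\le C|x-y|^{3-d}$ is uniformly integrable, and
\[
\PP(\sigma>r\mid y)\le\int K(x,y)\,\mu_x\big(\theta<(\operatorname{diam}\Omega/r)^2\big)\,dS(x).
\]

\begin{theorem}\label{exact}
Assume {\rm(T)}. Let $u_0$ be the renewal density of independent times distributed as $\tau$ under $\PP$. Then $u(t)=u_0(t)+o(1/m(t))$. If $m$ is regularly varying of index $1-\kappa$ with $0<\kappa\le1$, then
\[
u(t)\sim\frac1{\Gamma(\kappa)\Gamma(2-\kappa)\,m(t)} .
\]
\end{theorem}

\begin{proof}
Put $\psi_\lambda=(1-P_\lambda)1=\E[\gamma(\lambda\sigma)\mid y]$ and $b_\lambda=\Pi\psi_\lambda$. By Theorem \ref{form}, $|b_\lambda|\asymp b(|\lambda|)$ in $\Sigma$. For $\re\lambda>0$ we have $b_\lambda=1-\E e^{-\lambda\tau}$, so $1/b_\lambda$ is the Laplace transform of $\delta_0+u_0\,dt$. Thus $u_0$ is given by \eqref{contour} with $\Phi=1/b_\lambda$.

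By (T), $\|\psi_\lambda\|_\infty\to0$ as $\lambda\to0$. Hence $\|\psi_\lambda\|_2^2=o(b(|\lambda|))$. Now \eqref{Phibound} and Lemma \ref{U} give
\[
1=\langle(1-P_\lambda)^{-1}\psi_\lambda,1\rangle=b_\lambda\Phi_{1,1}(\lambda)+O\big(\|\psi_\lambda^\perp\|_2\,b(|\lambda|)^{-1/2}\big)=b_\lambda\Phi_{1,1}(\lambda)+o(1).
\]
So $\Phi_{1,1}-1/b_\lambda=o(1/b(|\lambda|))$. Substituting $\lambda=z/t$ in \eqref{contour}, dominated convergence proves the first claim.

For real $s$ we have $b_s=s\int_0^\infty e^{-sr}dm(r)$. Under regular variation this is equivalent to $\Gamma(2-\kappa)\,s\,m(1/s)$ as $s\to0$. Hence
\[
\frac{m(t)}{t\,b_{z/t}}\longrightarrow\frac{z^{-\kappa}}{\Gamma(2-\kappa)}
\]
for $z>0$. The left side is bounded by $C\max(1,1/|z|)$ in $\Sigma$, so the convergence holds throughout $\Sigma$ by Vitali's theorem. Dominated convergence and Hankel's formula $\frac1{2\pi i}\int_{\Gamma_1}e^zz^{-\kappa}dz=1/\Gamma(\kappa)$ finish the proof.
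\end{proof}

\section{Rates of convergence to equilibrium}\label{Sconv}

Let $m_\infty<\infty$. We \emph{mark} each flight starting in $A$ with a probability equal to the density of the right side of (M1) relative to its left side, evaluated at $(y,\tau)$. Let $T_0<T_1<\cdots$ be the times at which marked flights end. At time $T_k$ the position has law $\nu(\cdot\mid B)$ and is independent of $T_0,\dots,T_k$. So $(T_k)$ is a delayed renewal process, and its gap law $G$ has a density. On $\{T_0\le t\}$, the conditional law of the particle at time $t$, given the time elapsed since the last $T_k$, depends on that elapsed time only.

\begin{lemma}\label{tails}
We have $G((t,\infty))\le C\overline F(t)$. If the initial law has a density bounded by $3h/m_\infty$, then $\mathrm{Prob}(T_0>t)\le C\,\overline m(t)$.
\end{lemma}

\begin{proof}
Unmarked flights transport densities by the positive operator
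\[
\widetilde P\psi=P\psi-c_0\,1_B\int_A\psi\,d\nu .
\]
We have $\widetilde P^{n+1}1\le P^n\widetilde P1=1-c_0\nu(A)P^n1_B$, and $\widetilde P^n1$ decreases with $n$. Averaging over $1\le n\le n_0$ and using (M2), we get $\widetilde P^{n_0+1}1\le1-c_0\varepsilon_0\nu(A)\nu(B)$. Thus $\widetilde P^n1\le Cq^n$ for some $q<1$.

Let the particle be emitted from $\nu$ at time $0$, and number its flights from $0$. If $T_0>t$, then for some $n$ the flight numbered $n$ has no marked predecessor and lasts more than $t/(2(n+1)^2)$. By Lemma \ref{rev}(c),
\begin{equation}\label{fromnu}
\mathrm{Prob}(T_0>t)\le C\sum_{n\geq0}q^n\,\overline F\Big(\frac t{2(n+1)^2}\Big)\le C\overline F(t).
\end{equation}
As $\nu(\cdot\mid B)\le\nu/\nu(B)$, this proves the first claim.

Starting from $h$ means choosing a flight from $\PP$ and an age from Lebesgue measure on $(0,\tau)$. We leave this flight unmarked. Let $T'$ be the time from its end to $T_0$. Under $\PP$ the end point has law $\nu$, so $T'$ satisfies \eqref{fromnu}. The mass of $\{T_0>2t\}$ is therefore at most
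\[
\E(\tau-t)_++\E[\tau;T'>t]\le2\overline m(t)+t\,\PP(T'>t)\le C\,\overline m(t).
\]
Lemma \ref{rev}(c) gives the second claim.
\end{proof}

\begin{proof}[Proof of part (ii)]
\textit{Upper bound.} Let $|f_0|\le h$. By linearity it suffices to compare the solutions with data
\[
(2h+f_0)\Big/\int(2h+f_0)\qquad\text{and}\qquad h/m_\infty .
\]
Both data satisfy the hypothesis of Lemma \ref{tails}. Suppose that the two renewal processes are coupled so as to share all their renewals from a common renewal $T$ onwards. By the description above, the $L^1$ distance of the solutions at time $t$ is then at most $2\,\mathrm{Prob}(T>t)$.

We use the coupling of \cite[Section VII.2]{A}. Let $W_r$ be the overshoot at time $r$ of the undelayed process with gap law $G$. Since $G$ has a density and a finite mean, there are $r_0,\eta>0$ such that the laws of $W_r$, $r\geq r_0$, all dominate $\eta$ times one fixed uniform law (loc.\ cit.). The renewal measure is bounded on unit intervals, so
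\[
\sup_r\mathrm{Prob}(W_r>s)\le C\sum_{k\geq0}G((s+k,\infty))\le C\,\overline m(s).
\]
Let $s_1$ be the larger of the two delays. At stage $k$, couple the two overshoots at time $s_k+r_0$ so that they agree with probability at least $\eta$. If they do not, let $s_{k+1}$ be the later of the two resulting renewals, and repeat. Stage $k$ is reached with probability at most $(1-\eta)^{k-1}$. Given that it is reached, it lasts more than $s$ with probability at most $C\,\overline m(s)$. Hence, by Lemma \ref{rev}(c),
\[
\mathrm{Prob}(T>t)\le C\,\overline m(t/2)+C\sum_{k\geq1}(1-\eta)^{k-1}\,\overline m\big(t/(4k^2)\big)\le C\,\overline m(t).
\]

\textit{Lower bound.} Let $\phi_N(r)=\operatorname{sgn}\sin(Nr)$ and $f_0=h\,\phi_N(|v|)$. Then $\int f_0\to0$ as $N\to\infty$. Starting from $h$, the mass which has no diffuse reflection before time $t$ is $\E(\tau-t)_+=\overline m(t)$, and this mass keeps its speed. Therefore
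\[
\int f(t)\,\phi_N(|v|)=\overline m(t)+\int\phi_N(r)\phi_N(r')\,\Xi(dr,dr'),
\]
where $\Xi$ is the joint distribution of the speeds at times $0$ and $t$ for the remaining mass. The initial speed has a density, and each later speed has a conditional density given the past. So $\Xi$ is absolutely continuous, and the last integral tends to zero as $N\to\infty$. This proves \eqref{conv}.
\end{proof}

\section{Examples and open problems}\label{Sex}

\noindent\textbf{A diffuse patch.} Let $\Omega$ be bounded and strictly convex, with constant temperature $\theta$. Then $h$ is a multiple of the Maxwellian on $\{h>0\}$. Let $S(L)$ be the Liouville average over $\{h>0\}$ of the product of $1-\beta$ along a billiard path of length $L$. The rate in \eqref{conv} is
\[
\overline m(t)=c\int_0^\infty S(\sqrt\theta\,rt)\,r^{d-1}e^{-r^2/2}\,dr .
\]
Under (G) it is of order $t^{-d}$. In a disc whose diffuse part is an arc shorter than a half circle, $S(L)\asymp1/L$; see \cite{BD}. The survivors there lie within $O(1/L)$ of finitely many families of periodic orbits. So the rate is of exact order $1/t$.

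\medskip
\noindent\textbf{A cold spot.} Let $\Omega$ be bounded, connected and $C^2$, with $d\geq2$ and $\beta\equiv1$. Let $\theta$ be continuous and vanish only at $x_0$, where $\theta(x)\sim|x-x_0|^p$. Put $\kappa=2(d-1)/p$ and suppose that $\kappa<d+1$. Rescaling near $x_0$ gives $\PP(\sigma>r)\sim c\,r^{-\kappa}$, and hence $\overline F(t)\sim c\,t^{-\kappa}$. If $\kappa>1$, the gas converges at the rate $t^{1-\kappa}$. If $\kappa\le1$, it is swept. For the data of part (iii), the mass with speed above $\varepsilon$ is then equivalent to $c_\varepsilon/\log t$ for $\kappa=1$, and to $c_\varepsilon t^{\kappa-1}$ for $\kappa<1$.

\medskip
\noindent\textbf{The slab.} Let $d=1$, with any accommodation coefficients $\beta_1+\beta_2>0$. Suppose that $\mu_x((0,\eta))\sim c\,\eta^{\kappa/2}$ as $\eta\to0$, with $0<\kappa\le1$. The same two sweeping laws hold. The case $\kappa=1$ is the counterpart of the kernels in \cite{MKS} which do not vanish at $v=0$.

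\medskip
\noindent\textbf{An unbounded vessel.} Let $\Omega=\mathbb{R}\times(0,1)$ and $\beta\equiv1$, with any temperature field lying between two positive constants. Let $\chi\geq0$ be nonzero, bounded and compactly supported. The horizontal displacement of a flight has density $\frac12(1+z^2)^{-3/2}$, and $\E_x\min(1,s\sigma)\asymp s$ for $s\le1$. The Fourier transform gives, for large $t$,
\[
\cR_\chi(t)\asymp\int_{-1}^1\frac{d\xi}{\xi^2\log(2/|\xi|)+1/t}\asymp\sqrt{t/\log t}.
\]
By part (i), $u_{\chi,\chi}(t)=O((t\log t)^{-1/2})$, and this is sharp in time average.

\begin{remark}
The cosine law is used in Lemma \ref{rev}, and the Gaussian law of speeds in Lemmas \ref{rev} and \ref{g}. The general weakly compact kernels and the monoenergetic model of \cite{MKS} are not covered. In view of \cite{CD}, pointwise results like Theorem \ref{exact} should not be expected for them without a local condition on the kernels.
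\end{remark}

\begin{remark}
Parts {\rm(ii)} and {\rm(iii)} hold in every bounded vessel satisfying {\rm(M1)} and {\rm(M2)}. We do not know when these conditions hold in a nonconvex vessel whose wall is partly a mirror. If $\cR_\chi$ is bounded, as in a transient unbounded vessel, part {\rm(i)} gives only the decay $1/t$. Finding the true rate in that case remains open.
\end{remark}

\end{document}
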